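\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Int}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimR}{\dim_{\mathrm{Rok}}}
\newcommand{\dad}{\mathrm{dad}}

\begin{document}

\title{Rokhlin dimension and the marker property: minimal $\Int^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\'o proved that free $\Int^d$-actions on finite-dimensional compact spaces have finite Rokhlin dimension. We determine when finite dimensionality can be replaced by minimality. Every minimal homeomorphism of an infinite compact metrizable space has Rokhlin dimension at most $2$, and this bound is attained. For every $d\geq 2$, there is a free, minimal, uniquely ergodic $\Int^d$-action with infinite Rokhlin dimension, infinite tower dimension, and infinite dynamic asymptotic dimension. The examples come from an embedding theorem: every free $\Int^{d-1}$-system is a subsystem of the restriction of a free, minimal, uniquely ergodic $\Int^d$-system.
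\end{abstract}

\maketitle

\section{Introduction}

Let $(X,T,\Int^d)$ be a free action on a compact metrizable space. Its Rokhlin dimension $\dimR(X,T,\Int^d)$ is the least $D$ such that $X$ can be covered by $D+1$ open Rokhlin towers of any prescribed side length. The notion is due to Hirshberg, Winter, and Zacharias (\cite{HWZ}) for automorphisms of C*-algebras, and to Szab\'o (\cite{Szabo}) in the form used here. It is finite for minimal homeomorphisms of infinite, finite-dimensional spaces (\cite{HWZ}), and Szab\'o proved that
\begin{equation}\label{szabo}
\dimR(X,T,\Int^d)+1\leq 2^d(\dim X+1)
\end{equation}
for all free actions. A corresponding theorem for nilpotent groups is in \cite{SWZ}. The upper bounds in \cite{Kerr} and \cite{GWY} for the tower dimension and the dynamic asymptotic dimension of $\Int^d$-actions, $d\geq 2$, also depend on $\dim X$.

For minimal actions, much of this theory survives when $\dim X=\infty$. The dynamic asymptotic dimension of a free minimal action is one if the group is $\Int$ (\cite{GWY}), or more generally infinite and virtually cyclic (\cite{ALSS}). For free minimal $\Int^d$-actions, Niu (\cite{Niu}) used the tilings of Gutman, Lindenstrauss, and Tsukamoto (\cite{GLT}) to construct a tower whose complement has small orbit capacity, and to move the complement, in pieces, into a second tower. Naryshkin (\cite{Naryshkin}) obtained the Uniform Rokhlin Property and comparison for free minimal actions of all countably infinite abelian groups. These results do not produce a cover of $X$ by boundedly many towers, and they leave the following question: does every free minimal $\Int^d$-action have finite Rokhlin dimension? Free homeomorphisms without the marker property (\cite{TTY}, \cite{Shi}) have infinite Rokhlin dimension, but such a homeomorphism is never minimal.

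This paper answers the question for every $d$:
\begin{equation}\label{main}
\sup\big\{\dimR(X,T,\Int^d):\ (X,T,\Int^d)\ \textrm{is free and minimal}\big\}=
\begin{cases}
2, & d=1,\\
\infty, & d\geq 2,
\end{cases}
\end{equation}
and the supremum is attained in both cases (Corollaries \ref{cor-one} and \ref{cor-main}). The example for $d\geq2$ is uniquely ergodic, so it has mean dimension zero and a classifiable crossed product. Its tower dimension and dynamic asymptotic dimension are infinite as well, and a cover by towers of side length $N$ needs at least $cN$ towers, for a constant $c>0$. Thus the remainder in \cite{Niu} cannot be removed by adding a fixed number of towers, and the theorems of \cite{GWY} and \cite{ALSS} on minimal actions do not extend to $\Int^2$.

The main step is Theorem \ref{embedding}: any free $\Int^{d-1}$-system occurs inside a free, minimal, uniquely ergodic $\Int^d$-system. The proof loosely resembles the idea of adding one dimension from \cite{GLT} and \cite{Niu}. There, markers are lifted to different heights in an auxiliary direction, and the boundary of the tiling at one height is moved into the interior of the tiling at another. Here the extra direction is a coordinate of the acting group. The given system need not have any large tower, but it has many towers such that each point lies deep inside most of them. We place these towers at different heights and use them to write prescribed patterns. The blocks so obtained are concatenated in the manner of \cite{HK} and \cite{LW}.

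\section{Notation and Preliminaries}

\subsection{Dynamical systems and markers}

All dynamical systems are actions on nonempty compact metrizable spaces. The norm $\abs{\cdot}$ on $\Int^d$ is the maximum norm, and
$$B_N=\{n\in\Int^d:\abs{n}\leq N\},\qquad I_N=\{0,1,\dots,N-1\}^d.$$
The rank $d$ in this notation will be clear from the context. We write $T_1$ for the homeomorphism given by the first generator of $\Int^d$, and $(Y,S)$ for the $\Int$-action generated by a homeomorphism $S$.

\begin{defn}
Let $(X,T,\Int^d)$ be a dynamical system and let $E\subseteq\Int^d$ be finite. A set $U\subseteq X$ is \emph{$E$-free} if the sets $T^nU$, $n\in E$, are pairwise disjoint. A \emph{marker} is an open set which meets every orbit. The system has the \emph{marker property} if it has an $I_N$-free marker for every $N$.
\end{defn}

\begin{rem}\label{rem-marker}
By compactness, finitely many translates of a marker $U$ cover $X$, and $U$ contains the closure of a smaller marker. The marker property passes to closed invariant subsets. A free minimal system has the marker property, since any sufficiently small nonempty open set is an $I_N$-free marker.
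\end{rem}

\begin{thm}[\cite{TTY}; see also \cite{Shi}]\label{no-marker}
There is a free $\Int$-action on a compact metrizable space which does not have the marker property.
\end{thm}

\subsection{Rokhlin dimension and dynamic asymptotic dimension}

\begin{defn}[\cite{Szabo}]
An \emph{open tower of side length $N$} is a family $T^nU$, $n\in I_N$, where $U$ is open and $I_N$-free. The \emph{Rokhlin dimension} $\dimR(X,T,\Int^d)$ is the least $D$ such that, for every $N$, there are open sets $U_0,\dots,U_D$ with $I_N$-free closures and
$$X=\bigcup_{l=0}^D\ \bigcup_{n\in I_N}T^nU_l.$$
It is $\infty$ if there is no such $D$.
\end{defn}

A closed $I_N$-free set has an open neighbourhood with $I_N$-free closure. So one may equally use closed sets $U_l$ in this definition.

\begin{defn}[\cite{GWY}]
Let $R\geq1$. An \emph{$R$-chain} is a finite sequence $n_0,\dots,n_k\in\Int^d$ with $\abs{n_{i+1}-n_i}\leq R$ for all $i$. A set $U\subseteq X$ is \emph{$R$-bounded} if there is $L$ such that $\abs{n_k-n_0}\leq L$ for every $x\in X$ and every $R$-chain with $T^{n_0}x,\dots,T^{n_k}x\in U$. The \emph{dynamic asymptotic dimension} $\dad(X,T,\Int^d)$ is the least $D$ such that, for every $R$, the space $X$ is covered by $D+1$ open $R$-bounded sets.
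\end{defn}

\begin{rem}\label{rem-tower}
About the tower dimension of \cite{Kerr}, we only use that it is at least the dynamic asymptotic dimension for every free action (Theorem 5.14 of \cite{Kerr}).
\end{rem}

\begin{defn}[\cite{HWZ}, \cite{Szabo}]\label{def-cstar}
The induced action on the C*-algebra $\mathrm{C}(X)$ has Rokhlin dimension at most $D$ if, for every $N$ and every $\eps>0$, there are continuous functions $f_{l,n}:X\to[0,1]$, where $0\leq l\leq D$ and $n\in(\Int/N\Int)^d$, such that
$$\Big\Vert 1-\sum_{l,n}f_{l,n}\Big\Vert<\eps,\qquad \norm{f_{l,n}f_{l,n'}}<\eps\quad(n\neq n'),\qquad \norm{f_{l,n}\circ T^{-k}-f_{l,n+k}}<\eps\quad(\abs{k}\leq N).$$
\end{defn}

\section{Barycenters, markers, and three towers}

Throughout this section, $(Y,S)$ is a $\Int$-action. The first lemma is a variant of Lindenstrauss's Rokhlin-type lemma (\cite{Lindenstrauss}), with a barycenter in place of the expected time of a random walk.

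\begin{lem}\label{primitive}
Let $U\subseteq Y$ be open and $R$-bounded, and let $K\subseteq U$ be compact. There is a continuous function $c:K\to\Real$ such that
$$c(S^jy)=c(y)+j\qquad\textrm{whenever $y,S^jy\in K$ and $\abs{j}\leq R$.}$$
\end{lem}

\begin{proof}
Choose a continuous $\omega:Y\to[0,1]$ which is $1$ on $K$ and $0$ outside $U$. For $y\in K$ and $n\in\Int$, put
$$w(y,n)=\sup\ \min_{0\leq i\leq k}\omega(S^{n_i}y),$$
where the supremum is over all $R$-chains with $n_0=0$ and $n_k=n$. Let $L$ be the constant in the definition of $R$-boundedness. A chain with positive minimum stays in $[-L,L]$, and repetitions may be deleted from it. Hence $w(y,n)=0$ for $\abs{n}>L$, and $w(\cdot,n)$ is a maximum of finitely many continuous functions. Since $w(y,0)=1$, the formula
$$c(y)=-\frac{\sum_n n\,w(y,n)}{\sum_n w(y,n)}$$
defines a continuous function on $K$.

Suppose that $y,S^jy\in K$ and $\abs{j}\leq R$. Adding the step between $0$ and $j$ to the beginning of a chain does not change its minimum. Therefore $w(S^jy,n-j)=w(y,n)$ for all $n$, and so $c(S^jy)=c(y)+j$.
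\end{proof}

\begin{lem}\label{bounded-to-free}
Let $U\subseteq Y$ be open and $5N$-bounded, and let $K\subseteq U$ be compact. There is an open $I_N$-free set which meets the orbit of every point of $K$.
\end{lem}

\begin{proof}
Choose an open set $V$ with $K\subseteq V\subseteq\overline V\subseteq U$, and put $O=\bigcup_{0\leq j<4N}S^jV$. The open set $\bigcup_{0\leq j<4N}S^jU$ is $N$-bounded and contains $\overline O$. Let $c:\overline O\to\Real$ be given by Lemma \ref{primitive} with $R=N$. Put
$$J=\Big(\big(-\tfrac13,\tfrac13\big)\cup\big(2N+\tfrac14,2N+\tfrac34\big)\Big)+4N\Int,\qquad W=\{y\in O: c(y)\in J\}.$$
The components of $J$ have length less than $1$, and the gaps between them have length greater than $N-1$. So no two points of $J$ differ by an integer $j$ with $0<j<N$. It follows that the open set $W$ is $I_N$-free.

If $y\in K$, then $S^jy\in O$ and $c(S^jy)=c(y)+j$ for $0\leq j<4N$. Since $J+\Int=\Real$ and $J$ has period $4N$, one of these points lies in $W$.
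\end{proof}

\begin{lem}\label{few-markers}
Let $U_1,\dots,U_m$ be open $I_{5mN+1}$-free sets whose union is a marker. Then $(Y,S)$ has an $I_N$-free marker.
\end{lem}

\begin{proof}
Put $U=\bigcup_lU_l$. Suppose that a $5N$-chain satisfies $S^{n_i}y\in U$ for all $i$ and $\abs{n_k-n_0}>5mN$. After reversing it if necessary, $n_k>n_0$. The chain then takes at least $m+1$ distinct values in $[n_0,n_0+5mN]$. Two of these are visits to the same set $U_l$, which is impossible. Hence $U$ is $5N$-bounded. Now apply Lemma \ref{bounded-to-free} to a compact subset of $U$ which meets every orbit.
\end{proof}

\begin{thm}\label{rank-one}
For a $\Int$-action $(Y,S)$, the following are equivalent:
\begin{enumerate}
\item\label{e1} it has the marker property;
\item\label{e2} $\dimR(Y,S)\leq2$;
\item\label{e3} $\dimR(Y,S)<\infty$;
\item\label{e4} $\dad(Y,S)<\infty$;
\item\label{e5} there is $m$ such that, for every $N$, some union of $m$ open $I_N$-free sets is a marker.
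\end{enumerate}
\end{thm}

\begin{proof}
The implications (\ref{e2})$\Rightarrow$(\ref{e3})$\Rightarrow$(\ref{e5}) are immediate, and (\ref{e5})$\Rightarrow$(\ref{e1}) is Lemma \ref{few-markers}. For (\ref{e4})$\Rightarrow$(\ref{e5}), take a cover by $\dad(Y,S)+1$ open $5N$-bounded sets, shrink it to a cover by compact sets, and apply Lemma \ref{bounded-to-free} to each member.

The implication (\ref{e1})$\Rightarrow$(\ref{e4}) is known (\cite{GWY}, \cite{ALSS}). Indeed, if $V$ is an $I_{3R+2}$-free marker and $K_0\subseteq V$ is the closure of a smaller marker, then $\bigcup_{\abs{j}\leq R}S^jV$ and $Y\setminus\bigcup_{\abs{j}\leq R}S^jK_0$ are $R$-bounded open sets which cover $Y$.

It remains to prove (\ref{e1})$\Rightarrow$(\ref{e2}). Fix $N$. Choose a marker $V$ with $I_{2N}$-free closure, and let $K_0\subseteq V$ be the closure of a smaller marker. Every orbit visits $K_0$ with uniformly bounded gaps, so $Y\setminus K_0$ is $1$-bounded. Lemma \ref{primitive} gives a continuous $c:Y\setminus V\to\Real$ with $c(Sy)=c(y)+1$ whenever $y,Sy\notin V$. Define closed sets
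\begin{align*}
A_0&=\{y: S^jy\notin V\ \textrm{for}\ 0\leq j<N,\ \ c(y)\in[0,\tfrac12]+N\Int\},\\
A_1&=\{y: S^jy\notin V\ \textrm{for}\ 0\leq j<N,\ \ c(y)\in[\tfrac12,1]+N\Int\},\\
A_2&=\overline V\cup S^{-N}\overline V.
\end{align*}
If $y\in A_0\cup A_1$, then $c(S^jy)=c(y)+j$ for $0\leq j<N$. Hence $A_0$ and $A_1$ are $I_N$-free. The set $A_2$ is $I_N$-free because $\overline V$ is $I_{2N}$-free.

Let $y\in Y$. If $S^jy\in V$ for some $\abs{j}<N$, then $y$ lies in the tower over $A_2$. Otherwise, choose $0\leq j<N$ with $c(y)-j\in[0,1]+N\Int$. Then $S^{-j}y\in A_0\cup A_1$. So the three towers cover $Y$.
\end{proof}

In general, two towers are not enough.

\begin{lem}\label{spheres}
If $S$ is a minimal homeomorphism of a sphere $Y$ of dimension at least $2$, then $\dimR(Y,S)\geq2$.
\end{lem}

\begin{proof}
Suppose that two open towers of side length $3$ cover $Y$. Choose a finite subcover by connected components of their levels. Members coming from the same tower are disjoint, so the nerve of this cover is a connected graph. The members are connected and $Y$ is simply connected, so the nerve is a tree.

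Let $\mu$ be an invariant probability measure; it has full support. Choose a Borel partition of $Y$ subordinate to the cover, and give each vertex of the tree the measure of its atom. There is a vertex $C$ such that every branch at $C$ has weight at most $\frac12$. For each branch, take the union of its members and remove $C$. This partitions $Y\setminus C$ into finitely many relatively open sets $W$, each of which satisfies
\begin{equation}\label{centre}
\mu(W)\leq\tfrac12\qquad\textrm{and}\qquad Y\setminus W\ \textrm{is connected}.
\end{equation}
Since $C$ lies in a level of a tower, it has three disjoint translates $C_0,C_1,C_2$. Each $Y\setminus C_i$ has a partition as in \eqref{centre}.

For $i\neq j$, let $W_{ij}$ be the member of the partition of $Y\setminus C_i$ which contains the connected set $C_j$. The connected set $Y\setminus W_{ij}$ contains $C_i$ and misses $C_j$, so it is contained in $W_{ji}$. Hence $Y=W_{ij}\cup W_{ji}$, and both sets have measure $\frac12$. As $\mu(C_i)>0$, the partition of $Y\setminus C_i$ cannot have two members of measure $\frac12$. So $W_{ij}=W_i$ does not depend on $j$. But then the three sets $Y\setminus W_i$ are pairwise disjoint and have measure $\frac12$, a contradiction.
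\end{proof}

\section{Many towers}

In this section, $\Gamma=\Int^{d-1}$ with $d\geq2$, and $(Y,S,\Gamma)$ is a free system. It is not assumed to have the marker property. The boxes $B_N$ are subsets of $\Gamma$.

\subsection{Towers which cover on average}

The next lemma uses the familiar device of a random ordering (see, for instance, \cite{CKR}). Families of tilings which cover each point well on average also appear, for Cantor systems, in the strong almost finiteness of Elek and Tim\'ar (\cite{ET}).

\begin{lem}\label{average}
Let $\ell\geq1$ and $0<\eps<1$. There are $N>\ell$ and continuous functions $\psi_1,\dots,\psi_k:Y\to[0,1]$ such that
\begin{enumerate}
\item each set $\{\psi_l>0\}$ is $B_N$-free;
\item for every $y\in Y$, at least $(1-\eps)k$ of the indices $l$ admit $u\in B_{N-\ell}$ with $\psi_l(S^uy)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $N>\ell$ with $\abs{B_{N-\ell}}>(1-\frac\eps2)\abs{B_N}$, and put $\Lambda=(2N+1)\Gamma$. Since $B_N$ is a fundamental domain for $\Lambda$, there is $M>3N$ such that
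$$Z:=B_{M-3N}\cap(B_{N-\ell}+\Lambda)\qquad\textrm{satisfies}\qquad\abs{Z}>(1-\tfrac\eps2)\abs{B_{M+N}}.$$
By freeness and compactness, there are continuous functions $\alpha_1,\dots,\alpha_q:Y\to[0,1]$ such that $\max_j\alpha_j=1$ everywhere and each $\{\alpha_j>0\}$ is $B_{M+N}$-free. Choose a finite set $\mathcal T\subseteq(0,1)$ with $q\abs{B_{M+N}}<\frac\eps2\abs{\mathcal T}$.

For $\tau\in\mathcal T$ and a permutation $\pi$ of $\{1,\dots,q\}$, define the \emph{rank} of $y$ to be
$$\pi\big(\min\{j:\alpha_j(y)>\tau\}\big).$$
For every $y$, the points $S^vy$, $v\in B_{M+N}$, have distinct ranks. The rank is locally constant on the open set $Y_\tau=\{y:\alpha_j(y)\neq\tau\ \textrm{for all}\ j\}$. Let $U_{\tau,\pi}$ be the set of all $y$ such that
\begin{itemize}
\item $S^vy\in Y_\tau$ for all $v\in B_M$, and
\item the element $w\in B_M$ which minimizes the rank of $S^wy$ lies in $\Lambda\cap B_{M-2N}$.
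\end{itemize}
This set is open.

Suppose that $y,S^vy\in U_{\tau,\pi}$ with $v\in B_{2N}$, and let $w,w'$ be the two minimizers. Then $w\in v+B_M$ and $v+w'\in B_M$. So $S^wy$ and $S^{v+w'}y$ have the same rank, and $w=v+w'$. Thus $v\in\Lambda\cap B_{2N}=\{0\}$. This shows that $U_{\tau,\pi}$ is $B_N$-free.

Now fix $y$. For more than $(1-\frac\eps2)\abs{\mathcal T}$ values of $\tau$, all the points $S^vy$, $v\in B_{M+N}$, lie in $Y_\tau$. Fix such a $\tau$, and choose $\pi$ uniformly at random. The element $z\in B_{M+N}$ which minimizes the rank of $S^zy$ is then uniformly distributed, so it lies in $Z$ with probability greater than $1-\frac\eps2$. In that case $z=u+w$ with $u\in B_{N-\ell}$ and $w\in\Lambda\cap B_{M-2N}$, and therefore $S^uy\in U_{\tau,\pi}$.

Enumerate the family $(U_{\tau,\pi})$ as $U_1,\dots,U_k$. We have shown that, for each $y$, at least $(1-\eps)k$ indices $l$ admit $u\in B_{N-\ell}$ with $S^uy\in U_l$. The same pairs $(l,u)$ work on a closed neighbourhood of $y$. By compactness, the statement remains true with suitable compact sets $K_l\subseteq U_l$ in place of $U_l$. Choose $\psi_l$ equal to $1$ on $K_l$ and to $0$ outside $U_l$.
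\end{proof}

\subsection{Adding one dimension}

Regard $Y$ as a subset of a compact convex set $Q$ in a Banach space. A \emph{strip of height $h$} is a map $b:\Gamma\to Q^h$, where $Q^h$ has the maximum norm. The strips of height $h$ form a compact space in the product topology, on which $\Gamma$ acts by $(\sigma^ub)(v)=b(u+v)$. We also write $\norm{b-b'}_\infty=\sup_v\norm{b(v)-b'(v)}$. Stacking $j$ strips of height $h$ gives a strip of height $jh$.

\begin{defn}
A \emph{contraction of height $h$} is a continuous map $F$ from $Y\times[0,1]$ to the strips of height $h$ such that
\begin{enumerate}
\item $F(S^uy,0)=\sigma^uF(y,0)$ for all $y\in Y$ and $u\in\Gamma$;
\item $F(y,1)$ does not depend on $y$;
\item there is $L>0$ with $\norm{F(y,t)-F(y,t')}_\infty\leq L\abs{t-t'}$ for all $y,t,t'$.
\end{enumerate}
Denote by $\mathcal A(F)$ the closure of $\{\sigma^uF(y,t): u\in\Gamma,\ y\in Y,\ t\in[0,1]\}$.

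A strip $b$ of height $h$ is \emph{$(r,\eps)$-close to $F$} if, for every $w\in\Gamma$, there is $a\in\mathcal A(F)$ with
$$\norm{b(w+v)-a(v)}\leq\eps,\qquad v\in B_r.$$
\end{defn}

The strips which are $(r,\eps)$-close to $F$ form a closed $\Gamma$-invariant set. Note that $F(\cdot,t)$ is required to be equivariant only at $t=0$. The following lemma writes a prescribed pattern along a tower by running the contraction slowly across the margin of the tower.

\begin{lem}\label{insert}
Let $F$ be a contraction, let $r\geq1$, and let $\eps>0$. There is $\ell\geq1$ with the following property. Let $N>\ell$, let $\psi:Y\to[0,1]$ be continuous with $\{\psi>0\}$ being $B_N$-free, and let $z\in Y$. Then there is a contraction $G$ of the same height as $F$ such that
\begin{enumerate}
\item every $G(y,t)$ is $(r,\eps)$-close to $F$;
\item $G(y,0)(u+v)=F(z,0)(v)$ whenever $\psi(S^uy)=1$ and $v\in B_{N-\ell}$.
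\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be the Lipschitz constant of $F$, and take $\ell\geq4Lr/\eps$. Write $f=F(\cdot,0)$, and put
$$P(y,t)=\begin{cases}F(y,2t),&0\leq t\leq\frac12,\\ F(z,2-2t),&\frac12\leq t\leq1.\end{cases}$$
This is a path in $\mathcal A(F)$ from $f(y)$ to $f(z)$, and it is $2L$-Lipschitz in $t$. Put
$$\theta(v)=\min\Big\{1,\frac{\max\{N-\abs{v},0\}}{\ell}\Big\},\qquad v\in\Gamma.$$

For a given $y$, call $u\in\Gamma$ a \emph{centre} if $\psi(S^uy)>0$. The boxes $u+B_N$ around distinct centres are disjoint. For $s\in[0,1]$, define a strip $g_s(y)$ by
\begin{equation}\label{splice}
g_s(y)(u+v)=P\big(S^uy,\ s\,\theta(v)\psi(S^uy)\big)(v),\qquad u\ \textrm{a centre},\ v\in B_N,
\end{equation}
and let $g_s(y)$ agree with $f(y)$ outside these boxes. If $\psi(S^uy)=0$, the right side of \eqref{splice} equals $f(S^uy)(v)=f(y)(u+v)$. Hence $g_s(y)$ is continuous in $(y,s)$. It is equivariant in $y$ and $2L$-Lipschitz in $s$, and $g_0=f$.

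Let us check that $g_s(y)$ is $(r,\eps)$-close to $F$. Fix $w\in\Gamma$, and suppose first that $w+B_r\subseteq u+B_N$ for a centre $u$. Since $\theta$ is $\frac1\ell$-Lipschitz, the strip $\sigma^wg_s(y)$ differs on $B_r$ by at most $2Lr/\ell$ from
$$\sigma^{w-u}P\big(S^uy,\ s\,\theta(w-u)\psi(S^uy)\big)\in\mathcal A(F).$$
Suppose next that there is no such centre. Then any point $u+v\in w+B_r$, with $u$ a centre and $v\in B_N$, is within distance $2r$ of the complement of $u+B_N$. So $\theta(v)\leq2r/\ell$. Therefore $\sigma^wg_s(y)$ differs on $B_r$ by at most $4Lr/\ell$ from $\sigma^wf(y)\in\mathcal A(F)$.

Finally, put $G(y,t)=g_{1-2t}(y)$ for $t\leq\frac12$, and $G(y,t)=F(y,2t-1)$ for $t\geq\frac12$. This is a contraction which satisfies (1), and (2) follows from \eqref{splice} with $s=1$.
\end{proof}

We now use all the towers of Lemma \ref{average} at once, each at its own height.

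\begin{lem}\label{step}
Let $F$ be a contraction of height $h$, let $r\geq1$, and let $0<\eps<1$. There are an odd integer $m\geq3$, an integer $r'>r$, and a contraction $F'$ of height $mh$ with the following properties, where $b_1,\dots,b_m$ denote the strips of height $h$ whose stack is $b$.
\begin{enumerate}
\item\label{s1} The middle strip of $F'(y,0)$ is $F(y,0)$.
\item\label{s2} For every $b\in\mathcal A(F')$, each $b_j$ is $(r,\eps)$-close to $F$.
\item\label{s3} For every $b\in\mathcal A(F')$ and every $z\in Y$, there are $j$ and $u\in B_{r'-r}$ such that
$$\norm{b_j(u+v)-F(z,0)(v)}\leq\eps,\qquad v\in B_r.$$
\item\label{s4} For every continuous $\varphi:(Q^h)^{B_r}\to[-1,1]$, there is a number $\nu(\varphi)$ such that
$$\bigg\vert\frac{1}{m\abs{B_{r'-r}}}\sum_{j=1}^m\ \sum_{w\in B_{r'-r}}\varphi\big((\sigma^wb_j)|_{B_r}\big)-\nu(\varphi)\bigg\vert\leq6\eps,\qquad b\in\mathcal A(F').$$
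\end{enumerate}
\end{lem}

\begin{proof}
Write $f=F(\cdot,0)$. Choose $z_1,\dots,z_p\in Y$ such that, for every $z\in Y$, the strip $f(z)$ is within $\eps$ of some $f(z_i)$ on $B_r$. Let $\ell$ be given by Lemma \ref{insert}. Apply Lemma \ref{average} with $\ell+r$ in place of $\ell$ to get $N>\ell+r$ and $\psi_1,\dots,\psi_k$. Let $G_{i,l}$ be the contraction which Lemma \ref{insert} assigns to $\psi_l$ and $z_i$. Let $G$ be the stack of all the $G_{i,l}$, in a fixed order, and put $g=G(\cdot,0)$.

Fix $y_0\in Y$. Following the path $G(y,\cdot)$ by the reverse of $G(y_0,\cdot)$ gives a contraction $\widetilde G$ with
$$\widetilde G(y,0)=g(y)\qquad\textrm{and}\qquad\widetilde G(y,1)=g(y_0).$$
Take an integer $K\geq1/\eps$, and put $m=2Kpk+1$. Let $F'(y,0)$ be the stack of $K$ copies of $g(y)$, then $f(y)$, and then $K$ more copies of $g(y)$. Divide $[0,1]$ into $2K+1$ equal intervals. During the first one, deform the middle strip by $F$. During each later one, deform one further copy of $g(y)$ by $\widetilde G$ and keep everything else fixed. This defines a contraction $F'$ which satisfies (\ref{s1}) and (\ref{s2}). Choose $r'>r+2N$ so large that
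\begin{equation}\label{large-r}
\abs{B_{r'-r-2N}}\geq(1-\eps)\abs{B_{r'-r}}.
\end{equation}

Conditions (\ref{s3}) and (\ref{s4}) are closed conditions on $b$, so it suffices to verify them for $b=\sigma^uF'(y,t)$. Since $g$ is equivariant, at least $2K-1$ of the $2K$ blocks of such a strip $b$ belong to $g(Y)$.

Consider one such block $g(y')$. There are $l$ and $u\in B_N$ with $\psi_l(S^uy')=1$. For each $i$, the strip $G_{i,l}(y',0)$ then carries the pattern $f(z_i)|_{B_r}$ on $u+B_r$. This proves (\ref{s3}).

For (\ref{s4}), put $C=B_{N-\ell-r}$ and
$$\nu(\varphi)=\frac1{p\abs{C}}\sum_{i=1}^p\sum_{v\in C}\varphi\big((\sigma^vf(z_i))|_{B_r}\big).$$
Call $u+C$ an \emph{$l$-core} if $\psi_l(S^uy')=1$. For fixed $l$, the $l$-cores are pairwise disjoint. By Lemma \ref{insert}(2), the average of
\begin{equation}\label{summand}
\varphi\big((\sigma^wG_{i,l}(y',0))|_{B_r}\big)
\end{equation}
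over $1\leq i\leq p$ and over $w$ in any one $l$-core is exactly $\nu(\varphi)$.

By Lemma \ref{average}, each $w\in B_{r'-r-2N}$ lies in an $l$-core for at least $(1-\eps)k$ values of $l$, and these cores are contained in $B_{r'-r}$. By \eqref{large-r}, the cores contained in $B_{r'-r}$ thus account for a proportion at least $1-2\eps$ of all pairs $(l,w)$ with $w\in B_{r'-r}$. So the average of \eqref{summand} over all $i$, all $l$, and all $w\in B_{r'-r}$ is within $4\eps$ of $\nu(\varphi)$.

This estimate applies to $2K-1$ blocks of $b$. The remaining block and the middle strip make up a proportion $(pk+1)/m\leq1/K\leq\eps$ of the strips $b_j$. They contribute an error of at most $2\eps$, and (\ref{s4}) follows.
\end{proof}

\section{The embedding theorem and the Rokhlin dimension of minimal actions}

\begin{thm}\label{embedding}
Let $d\geq2$, and let $(Y,S,\Int^{d-1})$ be a free system. There are a free, minimal, uniquely ergodic system $(X,T,\Int^d)$ and a continuous injection $\iota:Y\to X$ such that
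$$\iota(S^uy)=T^{(u,0)}\iota(y),\qquad y\in Y,\ u\in\Int^{d-1}.$$
\end{thm}

\begin{proof}
Write $\Gamma=\Int^{d-1}$. Replacing $Y$ by $Y\times[0,1]$, with the trivial action on the second factor, we may assume that $Y$ contains infinitely many pairwise disjoint nonempty closed invariant sets. Let $Q\supseteq Y$ be as in the previous section, and fix $q\in Q$. The formula
$$F_0(y,t)(v)=(1-t)\,S^vy+tq$$
defines a contraction of height $h_0=1$. Put
$$r_0=1,\qquad\eps_n=2^{-n-1},\qquad\eta_n=\sum_{j\geq n}\eps_j.$$
Recursively, apply Lemma \ref{step} to $(F_n,r_n,\eps_n)$ to get a contraction $F_{n+1}$ of height $h_{n+1}$ and an integer $r_{n+1}>r_n$. The heights are odd, and $h_{n+1}\geq3h_n$.

Let $T$ be the shift action of $\Int^d=\Gamma\times\Int$ on $Q^{\Gamma\times\Int}$. By Lemma \ref{step}(\ref{s1}), there is a unique point $\iota(y)\in Q^{\Gamma\times\Int}$ whose restriction to the rows $\abs{j}\leq(h_n-1)/2$ is $F_n(y,0)$ for every $n$. The map $\iota$ is continuous and $\Gamma$-equivariant. It is injective because $\iota(y)(0,0)=y$. Define
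$$X=\overline{\{T^n\iota(y): n\in\Int^d,\ y\in Y\}}.$$

If a strip is $(r_{j+1},\eta)$-close to $F_{j+1}$, then its strips of height $h_j$ are $(r_j,\eta+\eps_j)$-close to $F_j$, by Lemma \ref{step}(\ref{s2}). By induction, each $\iota(y)$ has the following property for every $n$:
\begin{equation}\label{stack}
\textrm{it is a two-sided stack of strips of height $h_n$ which are $(r_n,\eta_n)$-close to $F_n$.}
\end{equation}
Here any of the $h_n$ vertical offsets is allowed. So \eqref{stack} defines a closed $T$-invariant set, and it holds for every point of $X$.

\emph{Minimality.} Let $x\in X$ and $z\in Y$. Take one of the strips of height $h_{n+1}$ of $x$ given by \eqref{stack}. On $B_{r_{n+1}}$, it is within $\eta_{n+1}$ of an element of $\mathcal A(F_{n+1})$. By Lemma \ref{step}(\ref{s3}), some translate of $x$ is therefore within $\eps_n+\eta_{n+1}=\eta_n$ of $\iota(z)$ on
$$B_{r_n}\times\{j:\abs{j}\leq(h_n-1)/2\}.$$
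These sets exhaust $\Int^d$, and $\eta_n\to0$. So the orbit closure of $x$ contains $\iota(Y)$, and hence equals $X$.

\emph{Unique ergodicity.} Let $\xi:Q^{\Int^d}\to[-1,1]$ be continuous and depend only on the coordinates of norm at most $\rho$. Such functions span a dense subspace of $\mathrm C(Q^{\Int^d})$. Let $\omega$ be a modulus of continuity of $\xi$ for the supremum distance on these coordinates.

Take $n$ with $r_n\geq\rho$ and $h_n>2\rho$, and number the rows of a strip of height $h_n$ by $1,\dots,h_n$. For $a\in(Q^{h_n})^{B_{r_n}}$ and $\rho<j\leq h_n-\rho$, let $\xi_j(a)$ be the value of $\xi$ on the part of $a$ centred at $(0,j)$. Put
$$\varphi_n=\frac1{h_n}\sum_{\rho<j\leq h_n-\rho}\xi_j,$$
and let $\nu_n=\nu(\varphi_n)$ be the number in Lemma \ref{step}(\ref{s4}) at stage $n$.

Let $x\in X$, and let $J\subseteq\Int$ be the set of rows of one of its strips of height $h_{n+1}$ in \eqref{stack}. For any $u\in\Gamma$, this strip is within $\eta_{n+1}$ on $u+B_{r_{n+1}}$ of an element of $\mathcal A(F_{n+1})$. So the average of $\xi(T^kx)$ over $k\in(u+B_{r_{n+1}-r_n})\times J$ is within
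$$\delta_n:=\frac{2\rho}{h_n}+\omega(\eta_{n+1})+6\eps_n$$
of $\nu_n$. Boxes of this form tile $\Int^d$. Hence the averages of $\xi$ over large cubes are within $\delta_n+o(1)$ of $\nu_n$, uniformly in $x$. It follows that $\abs{\int\xi\,\mathrm d\mu-\nu_n}\leq\delta_n$ for every invariant probability measure $\mu$ on $X$. As $\delta_n\to0$, all these measures agree on $\xi$. So there is only one.

\emph{Freeness.} Suppose that $T^{(u,j)}$ has a fixed point. Its fixed set is closed and invariant, so it is all of $X$. If $j=0$, then $S^u$ is the identity, and $u=0$.

Suppose that $j\neq0$, and let $Z\subseteq X$ be a minimal set for $\Gamma$. Since $T^{(0,j)}Z=T^{(-u,0)}Z=Z$, the set $\bigcup_{0\leq i<\abs{j}}T^{(0,i)}Z$ is closed and $\Int^d$-invariant, and so it equals $X$. Thus $X$ has at most $\abs{j}$ minimal sets for $\Gamma$. But $\iota(Y)$ contains infinitely many, a contradiction.
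\end{proof}

\begin{cor}\label{cor-main}
For every $d\geq2$, there is a free, minimal, uniquely ergodic system $(X,T,\Int^d)$ with the following properties.
\begin{enumerate}
\item\label{c1} The homeomorphism $T_1$ does not have the marker property.
\item\label{c2} There is $c>0$ such that, for every $N$, any cover of $X$ by open towers of side length $N$ uses at least $cN$ towers. In particular, $\dimR(X,T,\Int^d)=\infty$.
\item\label{c3} The dynamic asymptotic dimension and the tower dimension are infinite.
\item\label{c4} The induced action on $\mathrm C(X)$ has infinite Rokhlin dimension.
\item\label{c5} The mean dimension is zero, and $\mathrm C(X)\rtimes\Int^d$ is classifiable.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(Y_0,S_0)$ be as in Theorem \ref{no-marker}. Apply Theorem \ref{embedding} to the coordinatewise action of $\Int^{d-1}$ on $Y_0^{d-1}$, which is free. Fixing all coordinates but the first gives a closed $T_1$-invariant subset of $X$ on which $T_1$ is conjugate to $S_0$. So (\ref{c1}) follows from Remark \ref{rem-marker}. Fix $N_0$ such that $T_1$ has no $I_{N_0}$-free marker.

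Suppose that open towers of side length $N$, with bases $U_1,\dots,U_m$, cover $X$. The sets
$$\bigcup_{n\in I_N,\ n_1=0}T^nU_l,\qquad l=1,\dots,m,$$
are $I_N$-free for $T_1$, and their union is a marker for $T_1$. By Lemma \ref{few-markers}, $N\leq5mN_0$. This is (\ref{c2}), with $c=1/(5N_0)$.

A set which is $R$-bounded for $T$ is $R$-bounded for $T_1$. Hence $\dad(X,T,\Int^d)\geq\dad(X,T_1)$, and the latter is infinite by (\ref{c1}) and Theorem \ref{rank-one}. Together with Remark \ref{rem-tower}, this gives (\ref{c3}).

For (\ref{c4}), suppose that the action on $\mathrm C(X)$ has Rokhlin dimension at most $D$. Fix $N$, put $\kappa=1/(3D+3)$, and take functions $f_{l,n}$ as in Definition \ref{def-cstar}, with $\eps$ sufficiently small in terms of $N$ and $D$. Put
$$V_l=\bigcup_{n:\ n_1=0}\{f_{l,n}>\kappa\},\qquad l=0,\dots,D.$$
Suppose that $x,T_1^jx\in V_l$ with $0<j<N$. Then two of the functions $f_{l,n}$, one with $n_1=0$ and one with $n_1=j$, exceed $\kappa-\eps$ at $T_1^jx$. This is impossible for small $\eps$, so $V_l$ is $I_N$-free for $T_1$.

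For any $x$ and $l$, at most one of the numbers $f_{l,n}(x)$ exceeds $\sqrt\eps$. Since the sum of all the functions exceeds $1-\eps$, some $f_{l,n}(x)$ exceeds $1/(2D+2)$. Then $T_1^{-n_1}x\in V_l$, where $0\leq n_1<N$. So $\bigcup_lV_l$ is a marker for $T_1$. Thus $T_1$ satisfies condition (\ref{e5}) of Theorem \ref{rank-one}, which contradicts (\ref{c1}).

Finally, a uniquely ergodic system has mean dimension zero (\cite{LW}), and a free minimal $\Int^d$-system of mean dimension zero has a classifiable crossed product (Corollary 5.7 of \cite{Niu}). This is (\ref{c5}).
\end{proof}

By \eqref{szabo}, the space $X$ in this corollary is necessarily infinite-dimensional. For $d=1$, the dimension of the space plays no role, and the following completes the proof of \eqref{main}.

\begin{cor}\label{cor-one}
Every minimal homeomorphism of an infinite compact metrizable space has Rokhlin dimension at most $2$. The value $2$ is attained by minimal homeomorphisms of the $3$-sphere.
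\end{cor}

\begin{proof}
Such a homeomorphism is free, so it has the marker property by Remark \ref{rem-marker}, and Theorem \ref{rank-one} applies. The $3$-sphere admits a minimal homeomorphism (\cite{FH}), and the lower bound for it is Lemma \ref{spheres}.
\end{proof}

\end{document}
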